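\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\ee{\mathfrak{e}}

\begin{document}

\title[Many nonradial solutions in exterior domains]{Many nonradial solutions for supercritical elliptic problems in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count positive solutions of
\[-\Delta u+u=a(|x|)u^{p-1},\qquad u\in H^1_0(A_R),\]
where $A_R=\{x\in\R^N:|x|>R\}$, $N\ge3$, and $p>2$ is arbitrary. For $a\equiv1$ and large $R$ we find at least $cR$ rotationally nonequivalent nonradial solutions. For every bounded weight $a\ge0$, $a\not\equiv0$, we find at least $c(R/\log R)^{2/3}$, with constants independent of $a$. We also lower the known explicit threshold for symmetry breaking.
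\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of solutions of the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u+u=a(|x|)u^{p-1}\quad&\text{in }A_R,\\
u>0&\text{in }A_R,\\
u\in H^1_0(A_R),
\end{cases}
\end{equation}
where $A_R:=\{x\in\R^N:|x|>R\}$, $N\ge3$, $p>2$, and the radial weight satisfies
\begin{equation}\label{a}
a\in L^\infty(A_R),\qquad a\ge0,\qquad a\not\equiv0 .
\end{equation}

A radial solution exists for every $p$, but without radial symmetry supercritical growth destroys compactness. Boscaggin, Colasuonno, Noris and Weth \cite{BCNW} recovered it in cones of angularly monotone functions, as had been done on annuli in \cite{BCNW0,CM}. Put $2^*_n:=2n/(n-2)$ for $n\ge3$ and $2^*_2:=\infty$. According to \cite[Theorem 1.2]{BCNW}, if in addition $|\nabla a|\in L^2(A_R)$, $2\le n\le N-1$, $p<2^*_n$ and
\begin{equation}\label{old}
(p-2)\Bigl(R^2+\frac{(N-2)^2}{4}\Bigr)\ge 2N,
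\end{equation}
then \eqref{P} has $n-1$ rotationally nonequivalent nonradial solutions. However large $R$ is, this gives at most $N-2$ of them, and only one when $p\ge6$. The cone method has since been applied to Hamiltonian systems \cite{T} and to nodal solutions \cite{KMM}, but we know of no larger count for \eqref{P} with supercritical $p$.

More is known for $-\Delta u=u^{p-1}$ in expanding annuli, starting with \cite{Co,Li}. The work closest to ours is that of Byeon, Kim and Pistoia \cite{BKP}. They show, for every $p>2$, that the number of solutions in $\{R<|x|<R+1\}$ tends to infinity with $R$, by constructing clusters of rings near the equator. Our solutions are modelled on this geometry. The new points are that the number of rings grows with $R$ at a definite rate, that the weight is arbitrary, and that no outer boundary confines the rings.

To state the results, let $G_m:=O(m)\times O(N-m)$ for $2\le m\le N-2$, and $G_{N-1}:=O(N-1)\times\{1\}$. Our first theorem needs neither an upper bound on $p$ nor any regularity of $a$.

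\begin{theorem}\label{thm:general}
Let $N\ge3$ and $p>2$. There are $c,R_0>0$, depending only on $N$ and $p$, with the following property. For every $R\ge R_0$, every $a$ satisfying \eqref{a} and every $m\in\{2,\dots,N-1\}$, problem \eqref{P} has at least $c(R/\log R)^{2/3}$ bounded, nonradial, $G_m$-invariant solutions with distinct energies. In particular, they are rotationally nonequivalent.
\end{theorem}

In the proof we truncate the nonlinearity away from the largest $G_m$-orbits, in the manner of del Pino and Felmer \cite{dPF}, and set up a $2k$-dimensional linking. Its level hardly depends on where the truncation begins. Struwe's monotonicity trick \cite{St} then provides a critical point on which the truncation exerts almost no force, and a Poho\v zaev identity shows that the truncation is inactive.

For the model equation we reach linear growth.

\begin{theorem}\label{thm:const}
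Let $N\ge3$, $p>2$ and $a\equiv1$. There are $c,R_0>0$, depending only on $N$ and $p$, such that for every $R\ge R_0$ and every $m\in\{2,\dots,N-1\}$ problem \eqref{P} has at least $cR$ bounded, nonradial, $G_m$-invariant solutions with distinct energies.
\end{theorem}

With this many rings the distances between them need not diverge. We therefore build the linking from Dancer's periodic solutions \cite{D,BW}, with slowly varying period, instead of isolated bumps. These solutions were used as building blocks in \cite{M}; for an optimal count of spikes in a subcritical Neumann problem see \cite{AWZ}.

Our last result applies to all radii. It weakens \eqref{old} by the factor $(p+2)/4>1$.

\begin{theorem}\label{thm:threshold}
Let $N\ge3$, $R>0$, and let $a$ satisfy \eqref{a} and $|\nabla a|\in L^2(A_R)$. If $2\le n\le N-1$, $2<p<2^*_n$ and
\begin{equation}\label{new}
\frac{p^2-4}{4}\Bigl(R^2+\frac{(N-2)^2}{4}\Bigr)\ge 2N,
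\end{equation}
then \eqref{P} has $n-1$ rotationally nonequivalent nonradial solutions.
\end{theorem}

The constant $(p^2-4)/4$ is the one found by Felli and Schneider \cite{FS} for the explicit radial Caffarelli--Kohn--Nirenberg solutions. We show that it persists as a bound for arbitrary weights. Since \eqref{new} holds for every $R$ once $p\ge2+8/(N-2)$, we obtain the following.

\begin{corollary}
Let $R>0$ and let $a$ be as in Theorem \ref{thm:threshold}. If $2\le n\le (N+1)/2$ and $2+\frac{8}{N-2}\le p<2^*_n$, then \eqref{P} has $n-1$ rotationally nonequivalent nonradial solutions.
\end{corollary}

In \cite[Corollary 1.3]{BCNW} the lower bound on $p$ is $2+8N/(N-2)^2$. For $N=3$ it drops from $26$ to $10$.

By Lemma \ref{lem:spectral}, a radial ground state is unstable with respect to spherical harmonics of all degrees up to a multiple of $R$, so $R$ is the order that bifurcation suggests. We do not prove an upper bound on the number of solutions, and we leave open whether the linear count holds for every weight.

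Section \ref{sec:general} develops the linking argument and ends with the proof of Theorem \ref{thm:general}. Section \ref{sec:const} treats the constant weight, and Section \ref{sec:threshold} contains the proof of Theorem \ref{thm:threshold}. Throughout, $c$ and $C$ are positive constants depending only on $N$ and $p$. In Sections \ref{sec:general} and \ref{sec:const}, $m$ is fixed and $R$ is large in terms of $N$ and $p$.

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

\subsection{Reduction to the plane}
Write $x=(x',x'')\in\R^m\times\R^{N-m}$, $r=|x|$ and $|x'|=r\cos\phi$. Here $\phi\in(0,\pi/2)$ if $m\le N-2$, while $\phi\in(-\pi/2,\pi/2)$ and $x_N=r\sin\phi$ if $m=N-1$. The angular density $\cos^{m-1}\phi\,\sin^{N-m-1}\phi$ has a nondegenerate interior maximum point $\phi_m$. Let $\theta:=\phi-\phi_m$ range over the interval $\mathcal I$, and let $\mu(\theta)$ be the density, normalized by $\mu(0)=1$. Fix $\sigma>0$ such that
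\[
[-7\sigma,7\sigma]\subset\mathcal I,\qquad \mu''<0\quad\text{and}\quad\mu^{p/(p-2)}\ge\tfrac12\quad\text{on }[-7\sigma,7\sigma].
\]
We regard $(r,\theta)$ as polar coordinates in $\R^2$. For an interval $J$, let $D_J:=\{r>R,\ \theta\in J\}$; gradients and integrals on $D_J$ are the planar ones. With $W:=1+(N-2)^2/(4r^2)$, set
\[
Q(w):=\int_R^\infty(w'^2+Ww^2)r\,dr,\qquad \ee(\theta):=Q(v(\cdot,\theta))+\int_R^\infty v_\theta^2\,\frac{dr}r,
\]
$\|v\|_J^2:=\int_J\ee\,d\theta$ and $\|v\|^2:=\int_{\mathcal I}\ee\mu\,d\theta$. The substitution $v=\mathrm{const}\cdot r^{(N-2)/2}u$ maps the $G_m$-invariant functions of $H^1_0(A_R)$ onto a Hilbert space $(H,\|\cdot\|)$. It turns the energy of \eqref{P} into a fixed multiple of
\[
I(v):=\frac12\|v\|^2-\frac1p\int_{D_{\mathcal I}}bv_+^p\mu,\qquad b(r)=\mathrm{const}\cdot a(r)\,r^{-(N-2)(p-2)/2}.
\]
Let $d(r):=\min\{1,r-R\}$. We choose the constant so that
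\begin{equation}\label{norm}
\frac12\le\sup_{r>R}\ d(r)\int_{|s-r|<d(r)/2}b(s)\,ds\le2 .
\end{equation}
All estimates will depend on $b$ only through \eqref{norm}. Functions on $D_J$ always vanish on $r=R$.

We call
\[
\Bigl(\frac12-\frac1p\Bigr)\biggl(\frac{\|v\|_J^2}{(\int_{D_J}b|v|^p)^{2/p}}\biggr)^{p/(p-2)}=\sup_{t>0}\Bigl(\frac{t^2}2\|v\|_J^2-\frac{t^p}p\int_{D_J}b|v|^p\Bigr)
\]
the \emph{level} of $v$ on $J$. The \emph{weighted level} is defined in the same way, with $\mu$ inserted in both integrals. Put $\rho:=R+\frac12\log R$, a choice that matters only in Section \ref{sec:const}. For $2\le\ell\le\sigma\rho$, let $e(\ell)$ be the infimum of the level on $(0,\ell/\rho)$, with no condition on the straight sides. Since $b$ is bounded and vanishes at infinity, $e(\ell)$ is attained by a positive solution of $-\Delta v+Wv=bv^{p-1}$ with Neumann conditions on these sides.

\subsection{Local estimates}
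A \emph{window} is an interval $J$ of length $1/R$, and its \emph{energy} is $\|v\|_J^2$. We shall consider finite energy solutions of
\begin{equation}\label{loc}
-\operatorname{div}(\omega\nabla v)+\omega Wv=\omega bf,\qquad v\ge0,\qquad 0\le f\le v^{p-1}\qquad\text{in }D_J,
\end{equation}
where $J\subset[-7\sigma,7\sigma]$ and $\omega=\mu$ or $\omega=1$.

\begin{lemma}\label{lem:local}
\begin{itemize}
\item[(i)] If $w(R)=0$, then $\int bw^2r\,dr\le CQ(w)$ and $\sup w^2\le Q(w)/R$.
\item[(ii)] If $|J|\ge1/R$, then $\int_{D_J}b|v|^p\le C\|v\|_J^p$ for all $v$, and some function compactly supported in $D_J$ has level at most $C$. In particular, $c\le e(\ell)\le C$.
\item[(iii)] If \eqref{loc} holds, then $v\le C(\|v\|_J+\|v\|_J^{p-1})$ wherever $\operatorname{dist}(\theta,\R\setminus J)\ge1/R$.
\end{itemize}
\end{lemma}

\begin{proof}
Hardy's inequality gives $\int d^{-2}w^2r\,dr\le CQ(w)$. On the interval $\{|s-r|<d(r)/2\}$ we have $\sup w^2\le Cd(r)\int(w'^2+d^{-2}w^2)$. Using \eqref{norm} and a covering with bounded overlap, we get the first part of (i). The second follows from $w^2\le\int(w'^2+w^2)dr$.

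Let $B\subset D_J$ be the product of such an interval with an angular interval of length $d(r)/r$. After dilation by $1/d(r)$, the box $B$ has unit size and the rescaled weight $d(r)^2b$ has bounded integral in the radial variable. The trace inequality on the circular arcs of $B$ gives
\[
\int_Bb|v|^p\le C\Bigl(\int_B|\nabla v|^2+d^{-2}v^2\Bigr)^{p/2}.
\]
Summing over a covering proves the inequality in (ii). A bump adapted to a box that nearly realizes the supremum in \eqref{norm} has level at most $C$.

For (iii), rescale the disc of radius $d(r)/2$ around the point to unit size. Split $v$ into a Green potential and a solution of the homogeneous equation. The logarithmic kernel is bounded in $L^2$ on each circular arc, and the $L^2$ norm of $v^{p-1}$ on each arc is at most $C\|v\|_J^{p-1}$. So the potential is at most $C\|v\|_J^{p-1}$. The other part is bounded at the centre by a multiple of its $L^2$ norm.
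\end{proof}

\begin{lemma}\label{lem:decay}
Let \eqref{loc} hold.
\begin{itemize}
\item[(i)] Suppose $J$ consists of $2n+1$ consecutive windows $J'$, each satisfying $\int_{D_{J'}}bfv\le\frac14\|v\|_{J'}^2$. Then the middle one has energy at most $Ce^{-cn}\|v\|_J^2$.
\item[(ii)] If $\Lambda:=R|J|/(1+\|v\|_J^2)\ge C$, then some window in $J$ has energy at most $\min\{1,Ce^{-c\Lambda}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y_j$ be the total energy of the central $2j+1$ windows. Test \eqref{loc} with $\chi v$, where $\chi(\theta)$ equals $1$ on them and falls linearly to $0$ across the two adjacent windows. As $|\nabla\chi|\le1$, we get $y_j\le C(y_{j+1}-y_j)$, and (i) follows by iteration.

By Lemma \ref{lem:local}(ii), the condition in (i) holds on windows with energy below some $c_0\in(0,1)$. Among disjoint windows, at most $\|v\|_J^2/c_0$ have larger energy. Hence there are $2n+1\ge c\Lambda$ consecutive windows with energy below $c_0$, and (i) applies to them.
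\end{proof}

\subsection{The truncated problem}
By Lemma \ref{lem:local}(i), we can fix $\eta=\eta(N,p)>0$ such that
\begin{equation}\label{eta}
\eta^{p-2}\int bw^2r\,dr\le\frac{p-2}{2p^2}\,Q(w)\qquad\text{for all }w .
\end{equation}
Let $F(s):=\int_0^s\min\{t_+,\eta\}^{p-1}dt$ and $G(s):=s_+^p/p-F(s)\ge0$. Note that $F(s)\le\eta^{p-2}s^2/2$. Take a smooth nondecreasing $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[\sigma,\infty)$. For $\lambda\in[3\sigma,4\sigma]$ define
\[
F_\lambda(\theta,s):=\frac{s_+^p}p-\zeta(|\theta|-\lambda)G(s),\qquad I_\lambda(v):=\frac12\|v\|^2-\int_{D_{\mathcal I}}bF_\lambda(\theta,v)\mu,
\]
and $f_\lambda:=\partial_sF_\lambda$. Then $I_\lambda\in C^1(H)$, its critical points are nonnegative, and
\[
\Gamma_\lambda(v):=-\partial_\lambda I_\lambda(v)=\int_{D_{\mathcal I}}\zeta'(|\theta|-\lambda)bG(v)\mu\ge0
\]
is continuous in $(\lambda,v)$. Let $\mathcal L(\theta):=\frac12\ee-\int bF_\lambda r\,dr$. Since $F_\lambda-f_\lambda s/p\le F$, \eqref{eta} gives
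\begin{equation}\label{AR}
\mathcal L-\frac1p\Bigl(\ee-\int bf_\lambda v\,r\,dr\Bigr)\ge c\,\ee\qquad\text{for a.e. }\theta.
\end{equation}
So Palais--Smale sequences are bounded. They are also relatively compact. Indeed, $b$ vanishes at infinity, the problem is two-dimensional for $|\theta|\le5\sigma$, and elsewhere $f_\lambda$ grows at most linearly, so that Rellich's theorem in $\R^N$ applies.

The next result tells us when the truncation is inactive.

\begin{proposition}\label{prop:remove}
There is $\eps_1=\eps_1(N,p)>0$ such that, for large $R$, every critical point $v\ne0$ of $I_\lambda$ with $I_\lambda(v)\le\eps_1R$ and $\Gamma_\lambda(v)\le\eps_1$ satisfies $v\le\eta$ for $|\theta|\ge3\sigma$. It corresponds to a bounded nonradial solution of \eqref{P}, and $I(v)=I_\lambda(v)$.
\end{proposition}

\begin{proof}
We argue for $\theta>0$, the other side being analogous. By \eqref{AR}, $\|v\|^2\le C\eps_1R$. By \eqref{eta}, Lemma \ref{lem:decay}(i) applies in $[5\sigma,7\sigma]$, so the window $[6\sigma,6\sigma+1/R]$ has energy at most $CRe^{-cR}$.

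\emph{Step 1: a Poho\v zaev inequality.} Let $\psi(\theta)\ge0$ be Lipschitz and supported in $[\sigma,7\sigma]$. Testing the equation with $\psi v_\theta$ gives
\[
\int(-\mu')\psi\mathcal L\,d\theta=\int\mu\psi'\Bigl(\mathcal L-\int v_\theta^2\frac{dr}r\Bigr)d\theta+\int_{D_{\mathcal I}}\psi\,\zeta'(\theta-\lambda)bG(v)\mu .
\]
To justify this, note that $v$ is locally $H^2$ up to $r=R$, where $v_\theta=0$, and that a radial cutoff on $n<r<2n$ produces an error $O(\int_{r>n}|\nabla v|^2\mu)$.

Now test the equation with $-\psi\mu'v/\mu$, divide by $p$ and subtract. We have $-\mu'\ge c$ on $[\sigma,7\sigma]$ and $\int|vv_\theta|\,dr/r\le\ee/R$. Thus \eqref{AR} yields, after absorbing a term $CR^{-1}\int\psi\ee$,
\begin{equation}\label{poh}
\int\psi\ee\,d\theta\le C\|\psi\|_\infty\Gamma_\lambda(v)+C\int|\psi'|\Bigl(\ee+\int bv^pr\,dr\Bigr)d\theta .
\end{equation}

\emph{Step 2: the energy beyond $2\sigma$ is small.} Put $\mathcal E(s):=\|v\|^2_{(s,6\sigma)}$ and $y(s):=(1+\mathcal E(s))/R$. Let $\sigma\le s<s'\le2\sigma$ with $s'-s\ge Cy(s)$. Let $\psi$ rise from $0$ to $1$ across the window in $(s,s')$ given by Lemma \ref{lem:decay}(ii), and return to $0$ across $[6\sigma,6\sigma+1/R]$. By \eqref{poh} and Lemma \ref{lem:local}(ii),
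\begin{equation}\label{rec}
\mathcal E(s')\le C\eps_1+CR^2e^{-cR}+CR\exp\bigl(-c(s'-s)/y(s)\bigr).
\end{equation}
We may assume that the first two terms add up to at most $1$. Let $s_j:=\frac32\sigma-2^{-j-1}\sigma$. For a sufficiently small $y_*=y_*(N,p)>0$, \eqref{rec} shows that for all $j\ge0$
\[
y(s_j)\le y_*4^{-j}\quad\Longrightarrow\quad y(s_{j+1})\le\frac2R+\frac{y_*}2\,4^{-j-1}\le\max\Bigl\{\frac4R,\,y_*4^{-j-1}\Bigr\}.
\]
If $\eps_1$ is small, then $y(s_0)\le y_*$. Hence $y(s_j)\le4/R$ for some $j$, and so $y(3\sigma/2)\le4/R$. One more use of \eqref{rec} gives $\mathcal E(2\sigma)\le C\eps_1+CR^2e^{-cR}$. By Lemma \ref{lem:local}(iii), $v\le\eta$ for $3\sigma\le\theta\le\frac{11}2\sigma$, provided $\eps_1$ is small and $R$ is large.

\emph{Step 3: the remaining angles.} Choose $\theta_1\in(5\sigma,\frac{11}2\sigma)$ with $Q(v(\cdot,\theta_1))\le C$. By \eqref{eta}, the functional $j(w):=\frac12Q(w)-\int bF(w)r\,dr$ is strictly convex, and $Q/4\le j\le Q/2$. So the set $\{j\le j(v(\cdot,\theta_1))\}$ is convex and closed in $L^2(dr/r)$. The nearest point projection $\Pi$ onto it is $1$-Lipschitz and does not increase $j$.

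Replacing $v(\cdot,\theta)$ by $\Pi v(\cdot,\theta)$ for $\theta>\theta_1$ therefore does not increase $I_\lambda$. The new function lies in $H$, since the singular orbits fill a set of codimension at least two. On the other hand, $I_\lambda$ is strictly convex on the functions that agree with $v$ for $\theta\le\theta_1$, so the critical point $v$ is the unique minimizer among them. Hence $v=\Pi v$, and Lemma \ref{lem:local}(i) gives $v^2\le C/R\le\eta^2$ for $\theta>\theta_1$.

Thus $f_\lambda(\theta,v)=v^{p-1}$ everywhere, and $v$ is bounded by Lemma \ref{lem:local}(iii). Symmetric criticality and the strong maximum principle give a solution of \eqref{P}. If it were radial, then $v\le\eta$ everywhere, and $I'(v)v=0$ together with \eqref{eta} would force $v=0$.
\end{proof}

\subsection{The linking}
For $\alpha\in\R^k$ put $\ell_i(\alpha):=\rho(\alpha_{i+1}-\alpha_i)/2$, $1\le i<k$. Consider a configuration $\xi\in\R^k$ with
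\begin{equation}\label{xi}
|\xi_i|\le\vartheta\le\sigma/2,\qquad \ell_i(\xi)\ge2 .
\end{equation}
The points $\xi_i$ and the midpoints of consecutive ones divide $[-6\sigma,6\sigma]$ into closed \emph{cells} $J_1,\dots,J_{2k}$, with $J_{2i-1}\cap J_{2i}=\{\xi_i\}$. Fix smooth functions $\chi,\tilde\chi\ge0$ of $\theta$ with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $[-5\sigma,5\sigma]$ and $\chi=0$ outside $(-6\sigma,6\sigma)$. Define $\Psi:H\to\R^{2k}$ by
\[
\Psi_j(v):=\int_{D_{J_j}}b|\chi v|^p\mu .
\]

\begin{lemma}\label{lem:lower}
There is $M\in[c,C]^{2k}$ such that, whenever $\Psi(v)=M$, $\lambda\in[3\sigma,4\sigma]$ and $2\le L\le\sigma\rho$,
\begin{equation}\label{lower}
I_\lambda(v)\ge\sum_{i=1}^{k-1}\bigl(\mu(\xi_i)+\mu(\xi_{i+1})\bigr)e(\ell_i(\xi))+2e(L)-C\Bigl(\vartheta+\frac1L+\frac LR\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $\|v\|^2\ge(1-CR^{-2})(\|\chi v\|^2+\|\tilde\chi v\|^2)$ and
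\[
F_\lambda(\theta,v)\le\frac1p|\chi v|^p+\frac p4\eta^{p-2}(\tilde\chi v)^2 .
\]
By \eqref{eta}, the terms containing $\tilde\chi v$ make a nonnegative contribution to $I_\lambda(v)$. Let $e_j$ be the infimum of the weighted level on $J_j$, with a Dirichlet condition at $\pm6\sigma$ for the two end cells. Define $M_j$ by $(\frac12-\frac1p)M_j=e_j$. Then $c\le M_j\le C$, and $\Psi(v)=M$ implies
\[
I_\lambda(v)\ge\sum_je_j-Ck/R^2\ge\sum_je_j-C/R .
\]
An interior cell of length $\ell/\rho$ with endpoint $\xi_i$ has $e_j\ge\mu(\xi_i)e(\ell)-C\operatorname{osc}_{J_j}\mu$. These oscillations add up to at most $C\vartheta$.

On an end cell choose functions $\chi_n(\theta)$ with $\sum\chi_n^2=1$ and $\sum|\nabla\chi_n|^2\le CL^{-2}$. We require that each is supported in an interval of length $L/\rho$, and that only $\chi_1$ is nonzero at the inner endpoint. By the triangle inequality in $L^{p/2}$, the weighted level of any admissible $w$ is at least $1-CL^{-2}$ times that of some $\chi_nw$.

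For $n=1$ the latter is at least $e(L)-C(\vartheta+L/R)$. For $n>1$, the function $\chi_nw$ vanishes at both ends of its interval. Cut it along a ray into two parts with equal $\int b|\chi_nw|^p$. Each part, extended by zero, competes for $e(L)$. So $\chi_nw$ has level at least $2e(L)$, and weighted level at least $e(L)$ by the choice of $\sigma$.
\end{proof}

Given $\bar\ell\ge0$ and $K>2$, let
\[
\mathcal X:=\{\alpha\in[-\sigma,\sigma]^k:\ell_i(\alpha)\ge\bar\ell\text{ for all }i\},\qquad\mathcal P:=[1/K,K]^k\times\mathcal X .
\]
Both multiplicity theorems follow from the next criterion, whose constants do not depend on $k$.

\begin{proposition}\label{prop:link}
There is $\eps_*=\eps_*(N,p)>0$, and for each $\kappa\in(0,1)$ there are $K>2$ and $\beta>0$ depending only on $N,p,\kappa$, such that the following holds for large $R$. Let $\xi$ satisfy \eqref{xi} and $\ell_i(\xi)\ge\bar\ell+2\rho\delta$, where $0<\delta\le\sigma/2$. Let $B\in(0,\eps_*R]$ be at most the right-hand side of \eqref{lower} for some $L$. Let $\gamma:\mathcal P\to H$ be continuous, with values supported in $|\theta|\le3\sigma$, and assume:
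\begin{itemize}
\item[(i)] $I\circ\gamma\le B+\eps_*$ on $\mathcal P$, and $I\circ\gamma<B$ on $\partial\mathcal P$;
\item[(ii)] $\int_{D_J}b|\gamma(t,\alpha)|^p\mu\le\beta$ for each interval $J$ at distance at least $\delta$ from all $\alpha_i$;
\item[(iii)] if $|\alpha-\xi|_\infty\le\delta$ and $J=[\alpha_i-\delta,\alpha_i+\delta]$, this integral lies in $[\kappa t_i^p,t_i^p/\kappa]$.
\end{itemize}
Then \eqref{P} has a bounded nonradial $G_m$-invariant solution with $B\le I\le\max_{\mathcal P}I\circ\gamma$.
\end{proposition}

\begin{proof}
We first show that $\deg(\Psi\circ\gamma,\mathcal P,M)\ne0$. Take $\beta$ smaller than the lower bound for the $M_j$. If $\Psi(\gamma(t,\alpha))=M$, then by (ii) each of the $2k$ cells meets one of the $k$ intervals $(\alpha_i-\delta,\alpha_i+\delta)$. Cells have length at least $2\delta$, so each interval meets at most two. It follows that $|\alpha-\xi|_\infty<\delta$.

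On the box $[1/K,K]^k\times\{|\alpha-\xi|_\infty\le\delta\}\subset\mathcal P$ consider the functions
\[
\frac{\Psi_{2i}}{M_{2i}}+\frac{\Psi_{2i-1}}{M_{2i-1}}-2,\qquad\frac{\Psi_{2i}}{M_{2i}}-\frac{\Psi_{2i-1}}{M_{2i-1}},
\]
evaluated at $\gamma(t,\alpha)$. Choose $K$ large and then $\beta$ small. By (ii) and (iii), the first has sign $\pm$ when $t_i=K^{\pm1}$, and the second has sign $\pm$ when $\alpha_i=\xi_i\pm\delta$. So the degree is $\pm1$.

Let $c(\lambda):=\inf_g\max_{\mathcal P}I_\lambda\circ g$, where $g:\mathcal P\to H$ is continuous and $g=\gamma$ on $\partial\mathcal P$. The image of every such $g$ meets $\Psi^{-1}(M)$, and $I_\lambda\circ\gamma=I\circ\gamma$. Hence
\[
B\le c(\lambda)\le\max I\circ\gamma\le B+\eps_* .
\]
As $c(\cdot)$ is nonincreasing, there is $\lambda\in(3\sigma,4\sigma)$ with $|c'(\lambda)|\le\eps:=\eps_*/\sigma$. For small $h>0$ choose $g$ with $\max I_{\lambda-h}\circ g\le c(\lambda)+2\eps h$, and let
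\[
S_h:=\{v\in H:I_{\lambda-h}(v)-I_\lambda(v)\le3\eps h\}.
\]
On the image of $g$ we have $I_\lambda\le c(\lambda)+2\eps h$, and $I_\lambda<c(\lambda)-\eps h$ outside $S_h$. There must exist $v_h$ with
\[
\operatorname{dist}(v_h,S_h)\le2\sqrt h,\qquad|I_\lambda(v_h)-c(\lambda)|\le4\eps h,\qquad\|I_\lambda'(v_h)\|\le16\eps\sqrt h .
\]
Otherwise the quantitative deformation lemma \cite[Lemma 2.3]{W} would provide a deformation that does not increase $I_\lambda$, fixes $\gamma(\partial\mathcal P)$, and takes $S_h\cap\{I_\lambda\le c(\lambda)+2\eps h\}$ into $\{I_\lambda\le c(\lambda)-2\eps h\}$. This contradicts the definition of $c(\lambda)$.

Along a sequence $h\to0$, the $v_h$ converge to a critical point $v$ at level $c(\lambda)$, and $\Gamma_\lambda(v)\le3\eps$ by continuity. For small $\eps_*$, Proposition \ref{prop:remove} applies.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:general}}
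Let $\ell:=C_0\log R$, and let $w$ be a positive solution attaining $e(\ell)$. If $C_0=C_0(N,p)$ is large, Lemma \ref{lem:decay}(ii) gives a window of energy at most $C/R$ in each half of $(0,\ell/\rho)$. Cutting $w$ off at the centres of these windows produces three pieces with disjoint supports. One of them has level at most $e(\ell)+C/R$, because $s\mapsto s^{2/p}$ is subadditive. If it is an end piece, we reflect it across its free side, which doubles the level.

After a rotation and multiplication by a constant, we obtain $Z\ge0$ supported in $|\theta|\le\delta:=\ell/(2\rho)$, with level at most $2e(\ell)+C/R$ and $\|Z\|^2_{\mathcal I}=\int bZ^p\in[c,C]$. Take $\bar\ell=0$ and
\[
\gamma(t,\alpha):=\Bigl(\sum_{i=1}^kt_i^p\,Z(r,\theta-\alpha_i)^p\Bigr)^{1/p}.
\]
Let $\xi_i:=2i\ell/\rho$ and $\vartheta:=2k\ell/\rho$. Conditions (ii) and (iii) of Proposition \ref{prop:link} hold with some $\kappa=\kappa(N,p)$, and this fixes $K$.

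For $0<t\le2K$ and $|s|\le\sigma$ we have
\begin{equation}\label{one}
I\bigl(tZ(r,\theta-s)\bigr)\le2e(\ell)+C/R-cs^2-c(t-1)^2 .
\end{equation}
Indeed, $\mu(s)\le1-cs^2$, and the oscillation of $\mu$ on the support is at most $C(|s|\delta+\delta^2)$. Since $p>2$, the pointwise inequality $|\cdot|_{\ell^p}\le|\cdot|_{\ell^2}$ gives
\[
I(\gamma(t,\alpha))\le\sum_iI\bigl(t_iZ(r,\theta-\alpha_i)\bigr)\le2ke(\ell)+Ck/R .
\]
On $\partial\mathcal P$ this bound improves by a constant $c_1>0$. If $t_i=K^{\pm1}$ or $|\alpha_i|=\sigma$, this follows from \eqref{one}. If $\alpha_i=\alpha_{i+1}$, two terms merge into one with amplitude at most $2K$, and only $k-1$ terms remain.

With $L=\ell$, the right-hand side of \eqref{lower} is at least
\[
2ke(\ell)-C(k\vartheta^2+\vartheta+1/\ell).
\]
Fix $\eps>0$ much smaller than $\eps_*$, $c_1$ and the lower bound for $e(\ell)$. If $k\le c(R/\log R)^{2/3}$ with $c$ small, and $R$ is large, all the errors above are less than $\eps$. Proposition \ref{prop:link} with $B=2ke(\ell)-\eps$ gives a solution with $|I-2ke(\ell)|\le\eps$. Different values of $k$ give different energies. \qed

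\section{The case of constant weight}\label{sec:const}

Let $a\equiv1$ and $b(r)=(r/\rho)^{-(N-2)(p-2)/2}$, which satisfies \eqref{norm} for large $R$. We need a family whose energy matches \eqref{lower} up to a small error, although $k$ may be of order $R$.

\subsection{Ground states on strips}
For $\Omega\subset\R^2$, with coordinates $(X,Y)$, let
\[
\Phi_\Omega(w):=\int_\Omega\frac12(|\nabla w|^2+w^2)-\frac1pw_+^p .
\]
Up to translations, $-\Delta U+U=U^{p-1}$ has a unique positive solution $U\in H^1(\R^2)$. It is radial, and $\Phi''_{\R^2}(U)$ is positive definite on the $H^1$-orthogonal complement of $U,U_X,U_Y$; see \cite{Kw,CGNT}. There is no nontrivial $H^1_0$ solution on a half-plane \cite{EL}. Put $E_0:=\Phi_{\R^2}(U)$, $\Sigma_\ell:=(0,\ell)\times\R$, $\Phi_\ell:=\Phi_{\Sigma_\ell}$ and
\[
e_0(\ell):=\inf_{0\ne w\in H^1(\Sigma_\ell)}\ \sup_{t>0}\Phi_\ell(tw).
\]
The minimizers were studied in \cite{BW}. We derive the quantitative facts that we need.

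\begin{lemma}\label{lem:strip}
For large $\ell$, $e_0(\ell)$ is attained by a positive Neumann solution $U_\ell$, which is $C^1$ in $\ell$ and has the following properties.
\begin{itemize}
\item[(i)] $\|U_\ell-U\|_{H^1(\Sigma_\ell)}\to0$ as $\ell\to\infty$, $U_\ell+|\nabla U_\ell|\le Ce^{-c(X+|Y|)}$, and
\[
\frac c\ell\,e^{-2|Y|}\le\int_0^\ell(U_\ell^2+|\nabla U_\ell|^2)\,dX\le Ce^{-2|Y|}.
\]
\item[(ii)] If $\|w-U_\ell\|_{H^1(\Sigma_\ell)}\le c$, there are $t>0$ and $|s|\le1$ such that
\[
\Phi_\ell(tw)\ge e_0(\ell)+c\|tw(\cdot,\cdot+s)-U_\ell\|^2_{H^1(\Sigma_\ell)}.
\]
\item[(iii)] $T:=e_0'$ is positive, $cT\le-T'\le CT$, and $\|\partial_\ell U_\ell\|_{H^1(\Sigma_1)}=o(\sqrt{T(\ell)})$ as $\ell\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Steiner symmetrization gives a minimizing solution $U_\ell$ that is symmetric decreasing in $Y$. Testing with $U$ gives $e_0(\ell)\le E_0/2+o(1)$. Extend $U_\ell$ to $\R^2$ by reflections. It is uniformly bounded, so the Harnack and Schauder estimates give $|\nabla U_\ell|+|D^2U_\ell|\le CU_\ell$.

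Its maximum is at least $1$. Around a maximum point, $U_\ell$ therefore converges along subsequences to a translate of $U$. The energy bound forces the centre to approach a side of the strip, which we take to be $X=0$, and leaves no energy elsewhere. This gives the convergence in (i). In particular $U_\ell^{p-2}\le1/2$ in $\Sigma_\ell$ outside a fixed disc, and testing with an exponential weight gives the pointwise decay.

The function $n(Y):=\int_0^\ell U_\ell\,dX$ satisfies $0\le-n''+n\le Ce^{-c|Y|}n$ and $c\le n(0)\le C$. By comparison, $ce^{-|Y|}\le n\le Ce^{-|Y|}$. The Cauchy--Schwarz and Harnack inequalities give $n^2/\ell\le\int_0^\ell U_\ell^2dX\le Cn^2$, which completes (i).

The form $\Phi_\ell''(U_\ell)$ is coercive on $\{U_\ell,\partial_YU_\ell\}^\perp$, uniformly for large $\ell$. Otherwise a weak limit of normalized functions, reflected evenly in $X$, would contradict the positivity of $\Phi''_{\R^2}(U)$. Choose $t,s$ so that $tw(\cdot,\cdot+s)-U_\ell$ lies in this subspace. Then (ii) follows from Taylor's formula.

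Moreover, $U_\ell$ is an eigenvector of $\Phi_\ell''(U_\ell)$ in $H^1$ with eigenvalue $2-p$. So $\Phi_\ell''(U_\ell)$ is uniformly invertible on functions even in $Y$, and $U_\ell$ is the only even solution in a fixed ball around $U$. The implicit function theorem, applied in $H^2$ after rescaling to a fixed strip, shows that $U_\ell$ is $C^1$ in $\ell$. Differentiating the energy and the Neumann condition, we find that $z:=\partial_\ell U_\ell$ satisfies
\[
T(\ell)=\int_{X=\ell}\frac12\bigl((\partial_YU_\ell)^2+U_\ell^2\bigr)-\frac1pU_\ell^p,\qquad
\Phi_\ell''(U_\ell)(z,\psi)=-\int_{X=\ell}\psi\,\partial_X^2U_\ell
\]
for all $\psi\in H^1(\Sigma_\ell)$. Consequently
\[
T'=\int_{X=\ell}z\,\partial_X^2U_\ell=-\Phi_\ell''(U_\ell)(z,z).
\]
Since $U_\ell$ is small on $X=\ell$, $T$ is comparable to $\|U_\ell(\ell,\cdot)\|^2_{H^1(\R)}$. Invertibility gives $\|z\|_{H^1(\Sigma_\ell)}\le C\sqrt T$. The test function $\psi=(X+1-\ell)_+U_\ell(\ell,Y)$ gives $\|z\|_{H^1(\Sigma_\ell)}\ge c\sqrt T$.

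Any weak limit of $z/\|z\|_{H^1(\Sigma_\ell)}$ extends to an element of the kernel of $\Phi_{\R^2}''(U)$ that is even in both variables, and so vanishes. By elliptic estimates, the convergence is strong in $H^1(\Sigma_1)$. Also $\Phi_\ell''(U_\ell)(z,z)=(1-o(1))\|z\|^2_{H^1(\Sigma_\ell)}$. This proves (iii).
\end{proof}

Set $q:=\sqrt T$, $U_\infty:=U$, $e_0(\infty):=E_0/2$ and $q(\infty):=0$. By (iii), $T$ and $E_0/2-e_0$ are positive and decay exponentially, and $|q'|$ is comparable to $q$. Integration gives, for $\ell,\ell'\in[\bar\ell,\infty]$,
\begin{equation}\label{lip}
\|U_\ell-U_{\ell'}\|_{H^1(\Sigma_1)}+|e_0(\ell)-e_0(\ell')|\le\bar\eps\,|q(\ell)-q(\ell')|,
\end{equation}
where $\bar\eps$ denotes quantities that tend to $0$ as $\bar\ell\to\infty$. For finite $\ell,\ell'$, we take $T$ as integration variable and use $|T'|\le CT$ to get
\begin{equation}\label{conc}
\begin{split}
e_0(\ell')+T(\ell')(\ell-\ell')-e_0(\ell)&\ge c\,\frac{(T(\ell)-T(\ell'))^2}{\max\{T(\ell),T(\ell')\}}\\
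&\ge c\,(q(\ell)-q(\ell'))^2 .
\end{split}
\end{equation}

We next compare sectors with strips. A ring gains energy by shrinking and is repelled by the obstacle, and these two effects balance near $r=\rho$.

\begin{lemma}\label{lem:wall}
If $\ell$ and $R$ are large and $\ell\le\sigma\rho$, then $e(\ell)\ge e_0(\ell)-C\ell/R$.
\end{lemma}

\begin{proof}
We may assume $e(\ell)<E_0/2$. Let $v$ be a positive solution attaining $e(\ell)$, and let $\ell,R\to\infty$. We have $b\le1+o(1)$, and $bv^{p-2}\ge1$ at a maximum point. Around this point, the even reflection of $v$ converges along subsequences to a positive $H^1$ solution of $-\Delta w+w=b_\infty w^{p-1}$, with $0<b_\infty\le1$. The limit domain cannot be a half-plane with Dirichlet condition, so $w$ is a translate of $b_\infty^{-1/(p-2)}U$.

As before, the energy bound gives $b_\infty=1$ and $\|v-U(\cdot-z_0)\|_{H^1}\to0$ for some point $z_0$ on a straight side, say $r=r_0$, $\theta=0$. It also follows that $\int e^{c|z-z_0|}(|\nabla v|^2+v^2)\,dz\le C$.

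Let $\ell':=\ell r_0/\rho$ and $\tilde v(X,Y):=v(r_0+Y,X/r_0)$, extended by zero to $\Sigma_{\ell'}$. Then $\|\tilde v-U_{\ell'}\|_{H^1}\to0$. By the exponential decay, freezing the coefficients at $r_0$ costs $O(1/R)$. Since $b(r_0)^{-2/(p-2)}=(r_0/\rho)^{N-2}$, this means
\[
e(\ell)=(r_0/\rho)^{N-2}\sup_{t>0}\Phi_{\ell'}(t\tilde v)+O(1/R).
\]
If $r_0\ge\rho$, the claim follows because $e_0$ is increasing. Otherwise let $\tau:=\rho-r_0$. The function $\tilde v$ vanishes for $Y<R-r_0=\tau-\frac12\log R$. Parts (i) and (ii) of Lemma \ref{lem:strip} then give
\[
\sup_t\Phi_{\ell'}(t\tilde v)\ge e_0(\ell')+\frac{ce^{2\tau}}{R\ell}.
\]
Also $e_0(\ell)-e_0(\ell')\le T(\ell')\ell\tau/\rho\le C\tau/R$. Hence
\[
R\bigl(e(\ell)-e_0(\ell)\bigr)\ge c\tau^2/\ell-C\tau-C\ge-C\ell .\qedhere
\]
\end{proof}

\subsection{The test family}
Let $\bar\ell$ be large and $(t,\alpha)\in\mathcal P$. Write $\ell_i=\ell_i(\alpha)$, $\ell_0=\ell_k=\infty$, $q_i=q(\ell_i)$ and $X_i=\rho\alpha_i$. The strips $V_i:=(X_i-\ell_{i-1},X_i+\ell_i)\times\R$ tile the plane. Define $w$ on $V_i$ by
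\begin{align*}
w(X_i-s,Y)&:=t_iU_{\ell_{i-1}}(s,Y),&&0\le s\le\ell_{i-1},\\
w(X_i+s,Y)&:=t_iU_{\ell_i}(s,Y)+\psi_i(s,Y),&&0\le s\le\ell_i,
\end{align*}
where
\[
\psi_i:=(1-s)_+\,t_i(U_{\ell_{i-1}}-U_{\ell_i})+(s+1-\ell_i)_+(t_{i+1}-t_i)U_{\ell_i},
\]
the last term being absent for $i=k$. Then $w$ is continuous and positive. Set
\[
\gamma(t,\alpha)(r,\theta):=d(r)\chi_0(\theta)\,w(\rho\theta,r-\rho),
\]
where $\chi_0$ is a fixed cutoff, equal to $1$ on $[-2\sigma,2\sigma]$ and supported in $[-3\sigma,3\sigma]$.

Take $\delta=L_0/\rho$ with $L_0\ge2$. If $\xi$ is as in Proposition \ref{prop:link} and $|\alpha-\xi|_\infty\le\delta$, then $w/t_i$ does not depend on $t$ for $|X-X_i|\le L_0$. By Lemma \ref{lem:strip}(i), condition (iii) of that proposition holds with $\kappa=\kappa(N,p)$. This fixes $K$ and $\beta$. We then fix $L_0=L_0(N,p)$ so large that condition (ii) holds, using the exponential decay.

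The energy of this family is governed by
\begin{align*}
\mathcal F(\alpha)&:=\sum_{i=1}^k\mu(\alpha_i)\bigl(e_0(\ell_{i-1})+e_0(\ell_i)\bigr)\\
&\phantom{:}=E_0\sum_{i=1}^k\mu(\alpha_i)-\sum_{i=1}^{k-1}\bigl(\mu(\alpha_i)+\mu(\alpha_{i+1})\bigr)\Bigl(\frac{E_0}2-e_0(\ell_i)\Bigr).
\end{align*}

\begin{lemma}\label{lem:upper}
For large $\bar\ell$,
\[
I(\gamma(t,\alpha))\le\mathcal F(\alpha)-c\sum_i(t_i-1)^2+\bar\eps\sum_i(q_i-q_{i-1})^2+Ck/R .
\]
\end{lemma}

\begin{proof}
In the variables $X=\rho\theta$ and $Y=r-\rho$,
\[
I(v)=\iint\Bigl[\frac\rho{2r}v_X^2+\frac r\rho\Bigl(\frac12v_Y^2+\frac W2v^2-\frac bpv_+^p\Bigr)\Bigr]\mu(X/\rho)\,dX\,dY .
\]
On $V_i$, both $w$ and $\nabla w$ decay exponentially away from $(X_i,0)$. So freezing the coefficients at this point and removing $\chi_0$ costs $O(1/R)$. The cutoff $d$ acts only where $Y<1-\frac12\log R$. By the last estimate in Lemma \ref{lem:strip}(i), removing it also costs $O(1/R)$ on each strip. Thus
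\[
I(\gamma(t,\alpha))\le\sum_i\mu(\alpha_i)\Phi_{V_i}(w)+Ck/R .
\]
Since $U_\ell$ is a critical point of $\Phi_\ell$ on all of $H^1(\Sigma_\ell)$, and $s_+^p$ is convex, we have for $0\le t\le K$
\begin{align*}
\Phi_\ell(tU_\ell+\psi)&\le\Phi_\ell(tU_\ell)+C|t-1|\,\|\psi\|_{H^1}+\tfrac12\|\psi\|_{H^1}^2\\
&\le e_0(\ell)-c(t-1)^2+C\|\psi\|_{H^1}^2 .
\end{align*}
By \eqref{lip} and the decay of $U_\ell$, $\|\psi_i\|_{H^1}\le\bar\eps(|q_i-q_{i-1}|+|t_{i+1}-t_i|)$. We sum over $i$ and absorb the terms $(t_{i+1}-t_i)^2$.
\end{proof}

\subsection{The choice of the configuration}
As in constructions of clustered bumps near a maximum of the potential, such as \cite{KW}, we maximize the reduced energy. Let $B_k:=\max_{\mathcal X}\mathcal F$ be attained at $\xi$, and write $\ell_i^*=\ell_i(\xi)$, $T_i^*=T(\ell_i^*)$, $q_i^*=q(\ell_i^*)$.

\begin{lemma}\label{lem:max}
Let $\bar\ell$ be large and $\vartheta\in(0,\sigma/2]$. If $k/R$ is small in terms of $N,p,\bar\ell,\vartheta$, then $|\xi_i|\le\vartheta$, $|T_i^*-T_{i-1}^*|\le C/R$, $T_i^*\le Ck/R$, and
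\begin{equation}\label{quad}
\mathcal F(\alpha)\le B_k-c|\alpha-\xi|^2-c\sum_i(q_i-q_i^*)^2\qquad\text{for all }\alpha\in\mathcal X .
\end{equation}
Moreover, $B_{k+1}\ge B_k+E_0/4$.
\end{lemma}

\begin{proof}
Suppose $\xi_k>\vartheta$. Deleting $\xi_k$ lowers $\mathcal F$ by at most $\mu(\vartheta)E_0$. Some point of $[0,\vartheta/2]$ has distance at least $\vartheta/(4k)$ from the remaining points. Inserting it raises $\mathcal F$ by at least $\mu(\vartheta/2)E_0-Ce^{-c\vartheta R/k}$. This contradicts maximality. In the same way, $\xi_1\ge-\vartheta$.

If $\ell_i^*=\bar\ell$, then shifting $\xi_{i+1},\dots,\xi_k$ to the right increases $\mathcal F$ at a rate of at least $cRT(\bar\ell)-Ck>0$. Hence $\xi$ is an interior point of $\mathcal X$. With $\mu_i=\mu(\xi_i)$ and $T_0^*=T_k^*=0$, the equation $\nabla\mathcal F(\xi)=0$ reads
\[
\frac\rho2\bigl[(\mu_i+\mu_{i+1})T_i^*-(\mu_{i-1}+\mu_i)T_{i-1}^*\bigr]=\mu'(\xi_i)\bigl(e_0(\ell_{i-1}^*)+e_0(\ell_i^*)\bigr).
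\]
Since $|\mu_{i+1}-\mu_i|T_i^*\le C\ell_i^*T_i^*/R\le C/R$, the bounds on $T_i^*$ follow.

Now expand each product in the first expression for $\mathcal F(\alpha)$ around $\xi$. Use \eqref{conc} and
\[
\mu(\alpha_i)\le\mu_i+\mu'(\xi_i)(\alpha_i-\xi_i)-c(\alpha_i-\xi_i)^2 .
\]
The linear terms cancel because $\nabla\mathcal F(\xi)=0$. By \eqref{lip}, the products of increments are at most
\[
\bar\eps\,|\alpha_i-\xi_i|\bigl(|q_{i-1}-q_{i-1}^*|+|q_i-q_i^*|\bigr),
\]
so they can be absorbed. This proves \eqref{quad}.

Finally, adding the point $\sigma$ to $\xi$ raises $\mathcal F$ by at least $\mu(\sigma)E_0-\bar\eps\ge E_0/4$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:const}}
We have
\[
(q_i-q_{i-1})^2\le3(q_i-q_i^*)^2+3(q_{i-1}-q_{i-1}^*)^2+3|T_i^*-T_{i-1}^*| .
\]
So we can fix $\bar\ell=\bar\ell(N,p)$ such that Lemmas \ref{lem:upper} and \ref{lem:max} give
\[
I(\gamma(t,\alpha))\le B_k+\frac{Ck}R-c\Bigl(|\alpha-\xi|^2+\sum_i(q_i-q_i^*)^2+\sum_i(t_i-1)^2\Bigr).
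\]
On $\partial\mathcal P$ we have $t_i=K^{\pm1}$, $|\alpha_i|=\sigma$ or $q_i=q(\bar\ell)$ for some $i$. Since $|\xi_i|\le\sigma/2$ and $(q_i^*)^2\le Ck/R$, the subtracted term is then at least some $c_1(N,p)>0$ when $k/R$ is small.

By Lemma \ref{lem:wall} and $\sum_{i=1}^{k-1}\ell_i^*\le\rho\vartheta$, for large $L$ the right-hand side of \eqref{lower} is at least
\[
B_k-\bigl(E_0-2e_0(L)\bigr)-C(\vartheta+1/L+L/R).
\]
Fix $\eps>0$ much smaller than $\eps_*$, $c_1$ and $E_0$. Fix $L$ large and $\vartheta$ small, so that the last expression exceeds $B:=B_k-\eps$ for large $R$. Finally let $1\le k\le cR$, with $c$ so small that Lemma \ref{lem:max} applies, $Ck/R<\eps$, $B_k\le kE_0\le\eps_*R$ and $\ell_i^*\ge\bar\ell+2L_0$. The last condition follows from $T_i^*\le Ck/R$.

Proposition \ref{prop:link} gives a solution with $|I-B_k|\le\eps$ for each such $k$. These energies are distinct because $B_{k+1}\ge B_k+E_0/4$. \qed

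\section{The symmetry breaking threshold}\label{sec:threshold}

Now $R>0$ is arbitrary. On $(\log R,\infty)$ let $V(\tau):=e^{2\tau}+(N-2)^2/4$, and let $\mathcal H$ be the completion of $C_c^\infty$ with respect to $\int g'^2+Vg^2$. The proof of the next lemma uses the classical factorization of Sturm--Liouville operators, cf. \cite{Sch}.

\begin{lemma}\label{lem:spectral}
Let $P\ge0$, with $P/V$ bounded and vanishing at infinity, and let $0\ne v\in\mathcal H$ solve $-v''+Vv=Pv$. Suppose that
\[
\mathfrak q(g):=\int g'^2+\bigl(V-(p-1)P\bigr)g^2
\]
is nonnegative on a hyperplane of $\mathcal H$. Then its first eigenvalue $-\nu$ in $L^2$ satisfies
\[
\nu\ge\frac{p^2-4}4\,\frac{\int Vv^2}{\int v^2}>\frac{p^2-4}4\Bigl(R^2+\frac{(N-2)^2}4\Bigr).
\]
\end{lemma}

\begin{proof}
The spectrum is discrete and the second eigenvalue is nonnegative. Also $\nu>0$, since $\mathfrak q(v)=-(p-2)\int(v'^2+Vv^2)$. Let $\varphi>0$ be the first eigenfunction and $y:=\varphi'/\varphi$. Whenever $(f/\varphi)'$ is bounded with compact support,
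\begin{equation}\label{fact}
\mathfrak q(f)+\nu\int f^2=\int(f'-yf)^2 .
\end{equation}
Given $g\in C_c^\infty$, solve $(f/\varphi)'=g/\varphi$, choosing the constant of integration so that $\int f\varphi=0$. Then $f'-yf=g$ and $\mathfrak q(f)\ge0$, so $\nu\int f^2\le\int g^2$. Since $\int g^2=-\int f(g'+yg)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{dual}
\int(g'+yg)^2\ge\nu\int g^2 .
\end{equation}
We now integrate the identity
\[
\Bigl(\frac p2g'-yg\Bigr)^2=\frac{p+2}4(g'-yg)^2-\frac{p-2}4(g'+yg)^2+\frac{p^2-4}4g'^2 .
\]
By \eqref{fact} and \eqref{dual},
\[
0\le\frac{p+2}4\,\mathfrak q(g)+\nu\int g^2+\frac{p^2-4}4\int g'^2 .
\]
Letting $g\to v$ in $\mathcal H$ and inserting the value of $\mathfrak q(v)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Let $E(u):=\int_{A_R}\frac12(|\nabla u|^2+u^2)-\frac ap|u|^p$ and $N-n+1\le m\le N-1$. Write $|x'|=r\cos\phi$, now with $\phi\in[0,\pi/2]$ for every $m$. Let $\mathcal K_m$ be the cone of nonnegative functions in $H^1_0(A_R)$ that depend only on $(r,\phi)$ and are nonincreasing in $\phi$. Since $p<2^*_{N-m+1}$, \cite[Theorem 1.1]{BCNW} provides a solution $u\in\mathcal K_m$ of \eqref{P} that minimizes $w\mapsto\sup_{t>0}E(tw)$ over $\mathcal K_m\setminus\{0\}$.

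Suppose $u$ is radial, and hence bounded. For $\psi\in H^1_0\cap L^p$ with $\int au^{p-1}\psi=0$,
\begin{equation}\label{second}
\sup_{t>0}E\bigl(t(u+s\psi)\bigr)=E(u)+\frac{s^2}2E''(u)(\psi,\psi)+o(s^2).
\end{equation}
Absolute values of radial functions lie in $\mathcal K_m$, so $E''(u)(\psi,\psi)\ge0$ for all such radial $\psi$. Thus Lemma \ref{lem:spectral} applies with $\tau=\log r$, $v=r^{(N-2)/2}u$ and $P=r^2au^{p-2}$. By \eqref{new}, $\nu>2N$. Hence there is $0\le g\in C_c^\infty$ with $\mathfrak q(g)+2N\int g^2<0$.

As in \cite{BCNW}, consider the spherical harmonic $\mathfrak y:=(N-m)\cos^2\phi-m\sin^2\phi$. It has mean zero and eigenvalue $2N$, and it is strictly decreasing in $\phi$. Then $\psi:=r^{-(N-2)/2}g(\log r)\,\mathfrak y$ satisfies $\int au^{p-1}\psi=0$ and $E''(u)(\psi,\psi)<0$. Moreover $u+s\psi\in\mathcal K_m$ for small $s>0$. By \eqref{second}, this contradicts minimality, so $u$ is nonradial.

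Finally, the matrix $\int u^2x_ix_j|x|^{-2}dx$ is diagonal. Its first $m$ entries equal some $\Lambda_1$ and the others equal some $\Lambda_2$. Since $u$ is nonradial and nonincreasing in $\phi$,
\[
m(N-m)(\Lambda_1-\Lambda_2)=\int u^2\mathfrak y\,dx>0 .
\]
So $m$ is the multiplicity of the largest eigenvalue, which is invariant under rotations. The $n-1$ solutions are therefore rotationally nonequivalent.
\end{proof}

\end{document}
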